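# Remarks on unconditional and symmetric subspaces of noncommutative $L_p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study whether a subspace of a noncommutative $L_p$-space which has an unconditional basis, or even a symmetric one, must embed in an ordinary $L_p$-space. We first show that for every $1\le p<\infty$, $p\ne2$, the Schatten class $S_p$ has a subspace with a 1-unconditional basis which embeds in no commutative $L_r$, $0<r<\infty$. In dimension $n$ the distortion can be a power of $n$; we do not determine the best power. We then show that for $1\le p<2$ the $L_p$-space of the hyperfinite $\mathrm{II}_1$ factor contains such an example with a 1-symmetric basis. Junge and Xu proved that there is no symmetric example for $p>2$, so both questions are now answered for all $1\le p<\infty$.

## 1.

For a normed space $X$ and $0<r<\infty$, let $c_r(X)$ be the infimum of the numbers $D$ for which there is a real-linear map $T$ from $X$ into some real space $L_r(\mu)$ such that
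$$\|x\|\le\|Tx\|\le D\|x\|\qquad(x\in X).$$
Our spaces are complex. Since complex $L_r$ is real-isometric to a subspace of real $L_r$, a lower bound for $c_r$ also applies to complex-linear embeddings. Taking the real spans of our bases gives examples over the reals.

We write $\|\cdot\|_p$ for the norm of $S_p$, and $\|\cdot\|_\infty$ for the operator norm. The letters $c,C$ denote positive constants which depend only on the exponents involved. It is classical that $c_p(S_p)=\infty$ for $p\neq2$. Our aim is to find a subspace of $S_p$ which has the same property in spite of having an unconditional basis.

Let $x,y$ be $X$-valued random variables with finitely many values. We write $y\prec x$ if
$$\mathbb E|f(y)|^r\le \mathbb E|f(x)|^r$$
for every real-linear functional $f$ on $X$. Let $\delta_r(X)\in[1,\infty]$ be the least $\delta$ such that $y\prec x$ implies $\mathbb E\|y\|^r\le\delta^r\,\mathbb E\|x\|^r$. This constant can only increase when $X$ is enlarged. We need the easy half of a criterion of Lindenstrauss and Pełczyński [LP].

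**Lemma 1:** *We have $c_r(X)\ge\delta_r(X)$.*

Proof: Let $T$ and $D$ be as above, and let $y\prec x$. On the finite dimensional real span of the values of $x$ and $y$, we can choose representatives so that $z\mapsto (Tz)(\omega)$ is linear for each $\omega$. Integration in $\omega$ gives
$$\mathbb E\|y\|^r\le\mathbb E\|Ty\|^r\le\mathbb E\|Tx\|^r\le D^r\,\mathbb E\|x\|^r.\qquad\square$$

The next statement is proved by multiplying two witnesses of this criterion, as is done in [P2] for projection constants.

**Proposition 1:** *Let $X_1,X_2,Z$ be normed spaces with a bilinear map $\otimes:X_1\times X_2\to Z$ such that $\|z_1\otimes z_2\|=\|z_1\|\,\|z_2\|$. Then $\delta_r(Z)\ge\delta_r(X_1)\,\delta_r(X_2)$.*

Proof: Let $y_1\prec x_1$ in $X_1$ and $y_2\prec x_2$ in $X_2$, the two pairs being independent. Let $f$ be a functional on $Z$. Fixing one variable at a time, we get
$$\mathbb E|f(y_1\otimes y_2)|^r\le\mathbb E|f(x_1\otimes y_2)|^r\le\mathbb E|f(x_1\otimes x_2)|^r .$$
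Thus $y_1\otimes y_2\prec x_1\otimes x_2$. By independence, the $r$-th moments of the norms multiply. $\square$

We will apply this to the following subspaces of $S_p$. Let $V=(v_j)_{j\in J}$ be a finite or countable family of nonzero vectors in a Hilbert space $H$. Let $e_j:\ell_2(J)\to H$ be the matrix whose $j$-th column is $v_j$ and whose other columns vanish. We denote by $X(V)$ the closed span of the $e_j$ in $S_p$. Then
$$\Big\|\sum a_je_j\Big\|_p^p=\operatorname{tr}\Big(\sum|a_j|^2v_jv_j^*\Big)^{p/2},\tag{1}$$
so $(e_j)$ is a 1-unconditional basis of $X(V)$.

This class of spaces is stable under $\ell_p$-sums: one places the families in mutually orthogonal subspaces. It is also stable under Kronecker products, which replace $V$ and $V'$ by $V\otimes V'=(v_i\otimes v'_j)_{i,j}$. Hence Proposition 1 yields
$$\delta_r(X(V\otimes V'))\ge\delta_r(X(V))\,\delta_r(X(V')).\tag{2}$$

To bound $\delta_r(X(V))$ from below we compare two ways of choosing $d$ columns in $\mathbb R^d$. Fix $d\ge3$ and put
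$$\varepsilon=1/\log d,\qquad \rho=\lceil4\log^3d\rceil .$$
There are unit vectors $\xi_1,\dots,\xi_d$ in $\mathbb R^\rho$ with $|\langle\xi_i,\xi_j\rangle|\le\varepsilon$ for $i\ne j$. Indeed, if they are chosen at random in $\{\pm\rho^{-1/2}\}^\rho$, Hoeffding's inequality shows that each of the $d(d-1)/2$ conditions fails with probability at most $2e^{-\rho\varepsilon^2/2}\le2d^{-2}$.

Let $G$ be a $d\times\rho$ matrix with independent real standard Gaussian entries, and let $g_i=G\xi_i$. Each $g_i$ is a standard Gaussian vector in $\mathbb R^d$, but $g_1,\dots,g_d$ span a space of dimension at most $\rho$. Let $h_1,\dots,h_d$ be independent standard Gaussian vectors in $\mathbb R^d$.

We use the following inequality of Chen, Dafnis and Paouris [CDP, Theorem 1]. Suppose that $\gamma_1,\dots,\gamma_j$ are standard Gaussian vectors which are jointly Gaussian, with joint covariance matrix at most $\beta I$. Then, for nonnegative Borel functions $\varphi_a$,
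$$\mathbb E\prod_{a=1}^j\varphi_a(\gamma_a)\le\prod_{a=1}^j\big(\mathbb E\,\varphi_a(\gamma_a)^\beta\big)^{1/\beta}.\tag{3}$$
The covariance of $g_i$ with $g_{i'}$ is $\langle\xi_i,\xi_{i'}\rangle I$. So (3) applies to any $j$ of the $g_i$ with distinct indices, with $\beta=1+(j-1)\varepsilon$.

The next lemma says that the $g_i$ sample a function about as well as independent points do. A finer phenomenon of this kind, for random subspheres, was found by Klartag and Regev [KR], also by means of hypercontractivity.

**Lemma 2:** *Let $\varphi\ge0$ be a bounded Borel function on $\mathbb R^d$.*

*(a) If $0<s<1$, then*
$$\mathbb E\Big(\sum_i\varphi(h_i)\Big)^s\le10\,\mathbb E\Big(\sum_i\varphi(g_i)\Big)^s.$$

*(b) If $q>1$ and $d\ge e^{\lceil q\rceil}$, then*
$$\mathbb E\Big(\sum_i\varphi(g_i)\Big)^q\le C_q\,\mathbb E\Big(\sum_i\varphi(h_i)\Big)^q.$$

Proof: (a) For $t\ge0$ we have
$$t^s=s(1-s)\int_0^\infty\min(1,t/\lambda)\,\lambda^{s-1}\,d\lambda .$$
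It is therefore enough to prove the inequality with $\min(1,t)$ in place of $t^s$, and then to apply it to $\varphi/\lambda$.

Let $\psi_0=\min(1,\varphi)$ and $m=\min(1,d\,\mathbb E\psi_0(g_1))$. The left side is at most $m$, so we may assume $m>0$. Choose a multiple $\psi\le\psi_0$ of $\psi_0$ with $\mathbb E\psi(g_1)=m/d$, and let $S=\sum_i\psi(g_i)$. Then $\mathbb ES=m$. Since $0\le\psi\le1$ and $m\le1$, inequality (3) with $j=2$ gives
$$\mathbb ES^2\le m+d^2(m/d)^{2/(1+\varepsilon)}\le m+d^{2\varepsilon}m=(1+e^2)m .$$
Now $S^2\le\min(1,S)\,(S+S^2)$. By the Cauchy–Schwarz inequality,
$$m^2\le\mathbb E\min(1,S)\cdot\mathbb E(S+S^2)\le10\,m\,\mathbb E\min(1,S).$$
As $S\le\sum_i\varphi(g_i)$, this proves (a).

(b) Let $k=\lceil q\rceil$, so that $k\varepsilon\le1$. We may assume $\mathbb E(\sum_i\varphi(h_i))^q=1$. Then $\mathbb E\varphi(g_1)\le1/d$ by Jensen's inequality, and $\mathbb E\varphi(g_1)^q\le1/d$ because $t\mapsto t^q$ is superadditive.

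Let $\psi=\varphi$ where $\varphi\le1$, and $\psi=\varphi^{q/k}$ where $\varphi>1$. For $1\le t\le k$ we have $\psi^t\le\varphi+\varphi^q$, whence
$$\mathbb E\,\psi(g_1)^t\le2/d\qquad(1\le t\le k).\tag{4}$$
With $S=\sum_i\psi(g_i)$ we have $\sum_i\varphi(g_i)\le S+S^{k/q}$. So it suffices to bound $\mathbb ES^k$.

Expand $S^k$, and group the terms according to the partition of $\{1,\dots,k\}$ which records the equal indices. A partition into $j$ blocks, of sizes $l_1,\dots,l_j$, contributes at most $d^j$ terms of the form $\mathbb E\prod_a\psi(g_{i_a})^{l_a}$ with distinct $i_a$. Put $\beta=1+(j-1)\varepsilon$. Since $l_a\le k-j+1$ and $l_a\varepsilon\le1$, we have $l_a\beta\le l_a+j-1\le k$. By (3) and (4), the contribution of the partition is at most
$$d^j(2/d)^{j/\beta}\le2^kd^{\,j(j-1)\varepsilon}\le2^ke^{k^2}.$$
There are at most $k^k$ partitions, and (b) follows. $\square$

For the rest of this section we assume that
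$$\text{either }\ 1\le p<2\ \text{ and }\ 0<r<2,\qquad\text{or }\ 2<p=r<\infty .$$

**Proposition 2:** *For each $d\ge3$ there are finite sets $V_{d,n}\subset\mathbb R^d\setminus\{0\}$, $n\ge1$, not depending on $p$ or $r$, such that*
$$\liminf_{n\to\infty}\ \delta_r(X(V_{d,n}))\ge c\,\big(d/\log^3d\big)^{|1/p-1/2|}.$$

Proof: Since $\delta_r\ge1$, we may assume $d$ large. Choose Borel maps $\kappa_n:\mathbb R^d\to\mathbb R^d$ with finite range, such that $|\kappa_n(v)|\le|v|$ and $\kappa_n(v)\to v$ for every $v$. Let $V_{d,n}$ be the set of nonzero values of $\kappa_n$. We index the basis of $X(V_{d,n})$ by this set, and we put $e_0=0$. Let $\sigma_1,\dots,\sigma_d$ be independent random signs, independent of the Gaussian vectors, and let
$$x_n=\sum_{i=1}^d\sigma_i\,e_{\kappa_n(g_i)},\qquad y_n=\sum_{i=1}^d\sigma_i\,e_{\kappa_n(h_i)} .$$

Given a real-linear functional $f$, put $\varphi(v)=f(e_{\kappa_n(v)})^2$. By Khintchine's inequality, $\mathbb E|f(x_n)|^r$ and $\mathbb E|f(y_n)|^r$ are equivalent respectively to
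$$\mathbb E\Big(\sum_i\varphi(g_i)\Big)^{r/2}\qquad\text{and}\qquad\mathbb E\Big(\sum_i\varphi(h_i)\Big)^{r/2},$$
with constants depending only on $r$. Thus Lemma 2 gives
$$y_n\prec Cx_n\ \text{ if }p<2,\qquad\qquad x_n\prec Cy_n\ \text{ if }p>2.\tag{5}$$

It remains to compare the norms. Let $A$ and $B$ be the $d\times d$ matrices with columns $(g_i)$ and $(h_i)$. Almost surely the $g_i$ are distinct and nonzero, and then so are the $\kappa_n(g_i)$ for $n$ large. Hence $\|x_n\|_p\to\|A\|_p$ almost surely, by (1). Also $\|x_n\|_p\le\sum_i|g_i|$. By dominated convergence,
$$\mathbb E\|x_n\|_p^r\to\mathbb E\|A\|_p^r,\qquad\text{and likewise}\qquad\mathbb E\|y_n\|_p^r\to\mathbb E\|B\|_p^r .$$
The matrix $A$ has rank at most $\rho$, and $\mathbb E\|A\|_2^2=d^2$. For $B$ we use the standard bound $(\mathbb E\|B\|_\infty^t)^{1/t}\le C_t\sqrt d$, valid for all $t\ge1$.

Suppose $p<2$. Then $\|A\|_p\le\rho^{1/p-1/2}\|A\|_2$. With probability at least $1/4$ we have both $\|B\|_2^2\ge d^2/2$ and $\|B\|_\infty\le C\sqrt d$. On this event $\|B\|_p^p\ge\|B\|_2^2\,\|B\|_\infty^{p-2}\ge c\,d^{1+p/2}$. Therefore
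$$(\mathbb E\|A\|_p^r)^{1/r}\le\rho^{1/p-1/2}d,\qquad(\mathbb E\|B\|_p^r)^{1/r}\ge c\,d^{1/p+1/2}.$$

Suppose $p>2$. Then $\|A\|_p\ge\rho^{1/p-1/2}\|A\|_2$ and $\|B\|_p\le d^{1/p}\|B\|_\infty$. Therefore
$$(\mathbb E\|A\|_p^p)^{1/p}\ge\rho^{1/p-1/2}d,\qquad(\mathbb E\|B\|_p^p)^{1/p}\le C\,d^{1/p+1/2}.$$

In both cases (5) gives the lower bound $c\,(d/\rho)^{|1/p-1/2|}$. $\square$

Combining this with (2), we arrive at our first main result.

**Theorem 1:** *Let $p$ and $r$ be as above.*

*(i) $S_p$ has a subspace with a 1-unconditional basis which is not isomorphic to a subspace of any commutative space $L_t(\mu)$, $0<t<\infty$.*

*(ii) There is $\gamma=\gamma(p,r)>0$ such that, for every $n$, some $n$-dimensional subspace $X$ of $S_p$ with a 1-unconditional basis satisfies $c_r(X)\ge n^\gamma/2$.*

*(iii) For every $d\ge3$, some subspace $X$ of $S_p$ with a 1-unconditional basis, consisting of matrices with $d$ rows, satisfies*
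$$c_r(X)\ge c\,(d/\log^3d)^{|1/p-1/2|}.$$

*All these spaces can be taken of the form $X(V)$.*

Proof: Part (iii) follows from Proposition 2 and Lemma 1.

For (i), let $X$ be the $\ell_p$-sum of all the spaces $X(V_{d,n})$. By Proposition 2, $c_t(X)=\infty$ for all $t<2$ if $p<2$, and for $t=p$ if $p>2$. For the remaining values of $t$, the space $\ell_p$, which is contained in $X$, does not embed in $L_t$.

For (ii), fix a finite family $V$, of cardinality $N\ge2$, with $\delta_r(X(V))\ge2$. Let $k=\lfloor\log n/\log N\rfloor$. The space $X(V^{\otimes k})$ has dimension $N^k\le n$, and $\delta_r(X(V^{\otimes k}))\ge2^k$ by (2). Add columns to reach dimension $n$, and take $\gamma=\log2/\log N$. $\square$

The estimate in (iii) is optimal up to the logarithm. Indeed, on matrices with $d$ rows the norms $\|\cdot\|_p$ and $\|\cdot\|_2$ agree up to the factor $d^{|1/p-1/2|}$, and Hilbert space embeds isometrically in $L_r$.

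That $S_p$ itself does not embed in $L_p$ goes back to McCarthy [M]. Pisier [P1] showed that it does not even embed in a Banach lattice of finite cotype. An obstruction of that kind cannot apply to $X(V)$, which is itself such a lattice. In the positive direction, Heinävaara [H] proved that every real two-dimensional subspace of $S_p$ is isometric to a subspace of $L_p$. We know of no earlier example as in (i), for any $p\ne2$.

Our proof gives no useful value of $\gamma$, and it leaves the following open.

**Problem:** What is the best exponent in (ii)? For $1<p<\infty$, can the subspace in (i) be chosen complemented in $S_p$?

## 2.

We now turn to symmetric bases. For $p>2$, Junge and Xu [JX] extended a theorem of Johnson, Maurey, Schechtman and Tzafriri [JMST] to arbitrary von Neumann algebras. They showed that a finite symmetric basic sequence in a noncommutative $L_p$-space has norm equivalent to $\max(\alpha\|a\|_{\ell_p},\beta\|a\|_{\ell_2})$ for suitable $\alpha,\beta$, with constants independent of its length. So for $p>2$ all symmetric subspaces embed in commutative $L_p$. Their theorem does not cover $p<2$, and we show that there the answer is the opposite. Let $\mathcal R$ denote the hyperfinite $\mathrm{II}_1$ factor.

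**Theorem 2:** *Let $1\le p<2$.*

*(i) $L_p(\mathcal R)$ has a subspace with a 1-symmetric basis which is not isomorphic to a subspace of any commutative space $L_t(\mu)$, $0<t<\infty$.*

*(ii) Let $s_p(n)$ be the supremum of $c_p(E)$ over all $n$-dimensional subspaces $E$ of noncommutative $L_p$-spaces which have a 1-symmetric basis. There is $\gamma'=\gamma'(p)>0$ such that*
$$c\,(\log n)^{\gamma'}\le s_p(n)\le C\,(\log n)^3\qquad(n\ge2).$$

The symmetric subspaces of commutative $L_1$ are the averages of 2-concave Orlicz spaces ([BD], [DC]; see [KS] for finite dimensions). By (i), this description does not extend to preduals of von Neumann algebras.

The device of placing an unconditional basis inside a symmetric one is due to Lindenstrauss [L] and Davis [D]. Gao and Huang [GH, Corollary 5.4] recently carried it out inside the $L_p$-spaces of finite von Neumann algebras, for $1\le p<2$. Part (i) can be deduced from their result and Theorem 1. We include a proof along the same lines, because we need to count dimensions.

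Proof: Call $\theta$ an *$m$-variable* if it vanishes with probability $1-1/m$ and is otherwise uniformly distributed on the unit circle. Let $S$ be a sum of $k$ independent $m$-variables. Then $\mathbb E|S|^2=k/m$. Conditioning on the moduli and using $p\le2$, we also get $\mathbb E|S|^p\le k/m$. Thus
$$\|S\|_{L_p}\le\min\big((k/m)^{1/2},(k/m)^{1/p}\big).\tag{6}$$
If $k=m$, then $\mathbb E|S|^4\le4$, so Hölder's inequality gives
$$\mathbb E|S|^2=1,\qquad\mathbb E|S|\ge1/2.\tag{7}$$

Let $X=X(V)$ be one of the spaces in Theorem 1(i) or (ii), with its basis $e_1,e_2,\dots$ normalized. It lies in an $\ell_p$-sum of spaces of finite matrices. Such a sum embeds isometrically in $L_p(\mathcal R)$: one puts matrix algebras under mutually orthogonal projections of $\mathcal R$ and rescales. Hence, for a standard probability space $\Omega$, we have isometric embeddings
$$L_p(\Omega;X)\subset L_p(L_\infty(\Omega)\bar\otimes\mathcal R)\subset L_p(\mathcal R\bar\otimes\mathcal R)=L_p(\mathcal R).$$

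Put $\eta=\frac12(\frac1p-\frac12)$ and $\alpha=\frac12+\eta=\frac1p-\eta$. Fix an integer $K\ge2$ such that $2\sum_{l\ge2}lK^{-\eta l}\le1/4$, and let $m_j=K^{j^2}$. Let $(\theta_{kl})$ be independent, where $\theta_{kl}$ is an $m_l$-variable, and define
$$Z_k=\sum_l m_l^\alpha\,\theta_{kl}\,e_l\qquad(k\ge1).$$
The series converges in $L_p(\Omega;X)$, since its $l$-th term has norm $m_l^{-\eta}$. The $Z_k$ are independent, and they have the same distribution, which is invariant under multiplication by scalars of modulus one. So they form a 1-symmetric basic sequence.

Split the positive integers into consecutive intervals $I_j$ of lengths $m_j$, and put
$$S_{jl}=\sum_{k\in I_j}\theta_{kl},\qquad u_j=m_j^{-\alpha}\sum_{k\in I_j}Z_k=\sum_l(m_l/m_j)^\alpha S_{jl}\,e_l .$$
We claim that $(u_j)$ is equivalent to $(e_j)$. Apply the first bound in (6) when $l<j$ and the second when $l>j$. This shows that the $l$-th term of $u_j$ has norm at most $K^{-\eta|l^2-j^2|}$. Since $l^2-j^2\ge l$ for $j<l$, we obtain
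$$\sum_j\|u_j-S_{jj}e_j\|_{L_p(\Omega;X)}\le2\sum_{l\ge2}lK^{-\eta l}\le1/4.\tag{8}$$

Let $b=\sum b_je_j$ be a finite sum. By unconditionality, Jensen's inequality and (7),
$$\mathbb E\Big\|\sum b_jS_{jj}e_j\Big\|\ge\Big\|\sum|b_j|\,\mathbb E|S_{jj}|\,e_j\Big\|\ge\tfrac12\|b\|.$$
On the other hand, $M\mapsto\operatorname{tr}M^{p/2}$ is concave on positive matrices. So (1) and (7) give
$$\mathbb E\Big\|\sum b_jS_{jj}e_j\Big\|^p\le\operatorname{tr}\Big(\sum|b_j|^2\,\mathbb E|S_{jj}|^2\,v_jv_j^*\Big)^{p/2}=\|b\|^p .$$
As $\max|b_j|\le\|b\|$, we conclude from (8) that
$$\tfrac14\|b\|\le\Big\|\sum b_ju_j\Big\|_{L_p(\Omega;X)}\le\tfrac54\|b\|.$$

Thus the closed span of the $Z_k$ contains a 5-isomorphic copy of $X$. Taking $X$ from Theorem 1(i), we obtain (i).

For the lower bound in (ii), let $n$ be large, and let $N$ be the largest integer with $m_1+\dots+m_N\le n$. Then $N\ge c\sqrt{\log n}$. Take for $X$ the $N$-dimensional space of Theorem 1(ii), with $r=p$. The span $E$ of $Z_1,\dots,Z_n$ contains $u_1,\dots,u_N$, so
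$$c_p(E)\ge N^\gamma/10\ge c\,(\log n)^{\gamma/2}.$$

The upper bound is a routine dyadic argument. Let $E$ be as in the definition of $s_p(n)$, identified with $\mathbb C^n$ through its basis. Let $\phi(m)$ be the norm of a sum of $m$ basis vectors. Noncommutative $L_p$-spaces have type $p$ and cotype 2 (see [PX]). Applying this to disjoint blocks of length $m$, we find
$$c\,(m'/m)^{1/2}\le\phi(m')/\phi(m)\le C\,(m'/m)^{1/p}\qquad(1\le m\le m'\le n).\tag{9}$$

Let $L=\lfloor\log_2n\rfloor+1$. Define a map $U$ from $E$ into the $\ell_p$-sum of $L$ copies of $L_p(\Omega)$ by
$$Ua=\Big(\phi(2^j)\sum_{k=1}^na_k\theta'_{kj}\Big)_{0\le j<L},$$
where the $\theta'_{kj}$ are independent and $\theta'_{kj}$ is a $2^j$-variable. The norm $a\mapsto\|Ua\|$ is 1-symmetric. By (6) and (9), it is at most $CL^{1/p}\phi(m)$ on the indicator of a set of $m$ elements.

Let $a^*$ be the nonincreasing rearrangement of $|a|$, and let $w(a)=\max_{0\le j<L}a^*_{2^j}\,\phi(2^j)$. Cutting $a^*$ along the $L$ dyadic intervals gives
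$$w(a)\le\|a\|\le L\,w(a),\qquad\|Ua\|\le CL^{1+1/p}w(a).$$
Finally (7) gives $\|Ua\|\ge w(a)/2$. Hence $c_p(E)\le CL^{2+1/p}\le CL^3$. $\square$

**Remark 1:** A Banach space which embeds uniformly or coarsely in Hilbert space is linearly isomorphic to a subspace of some $L_0(\mu)$ ([AMM], [R]). By Nikishin's theorem it then embeds in $L_t$ for every $t<1$ (see [BL, Chapter 8]). So for each $1\le p<2$, the symmetric space of Theorem 2(i) has no uniform or coarse embedding in Hilbert space. In contrast, every subspace of commutative $L_p$ has such embeddings.

**Remark 2:** For $p=1$, the space of Theorem 1(i) is an $\ell_1$-sum of spaces $X_k$ of finite matrices. The $c_0$-sum of the duals $X_k^*$ has a 1-unconditional basis, and it is a quotient of a $c_0$-sum of matrix algebras. It is not isomorphic to a quotient of a commutative $C^*$-algebra, since its dual embeds in no $L_1(\mu)$.
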